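\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Quat}{\mathbb{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Associated families of edge-constraint nets\\ of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
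We show that every nondegenerate edge-constraint net of constant Gau{\ss} or mean curvature on a rectangle, in any parametrization, has a local associated family of the same curvature for each choice of base vertex. The family is independent of the base vertex precisely when the net belongs to the associated family of a circular net, and we characterize these nets by elementary conditions on their quads. The main tool is an explicit curvature formula. It also determines all Lax pairs of degree one whose edge labels force constant curvature. There are three classes, one of which appears to be new.
\end{abstract}
AMS 2020 subject classification: primary 53A70; secondary 53A05, 53A10

\section{Introduction}
An \emph{edge-constraint net} is a quad net in $\R^3$ with unit normals at its vertices such that each edge is perpendicular to the sum of the normals at its ends. Hoffmann, Sageman-Furnas, and Wardetzky \cite{HSW} introduced these nets and extended to them the mixed area curvatures of \cite{Schief,BPW}. Their principal result concerns the integrable nets of constant curvature: isothermic minimal nets \cite{BPiso}, isothermic nets of constant mean curvature (cmc) \cite{BPcmc}, asymptotic K-nets \cite{BPK}, and circular K-nets. They proved that all members of the associated families of these nets have constant curvature, although their quads are in general not planar.

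Converse statements are known for circular nets. Hoffmann and Sageman-Furnas \cite{HS} recovered the Lax pair of a circular K-net from its geometry, and Bobenko and Romon \cite{BR} did so for circular cmc nets. Raujouan, Rossman, and Suda \cite{RRS} give a recent account of both Lax pairs. Hoffmann, Sageman-Furnas, and Steinmeier \cite{HSS} embedded these systems in the larger system of skew parallelogram nets, where they showed that equally folded nets lie in the associated families of zero-folded ones. In all this work the nets of constant curvature come from a circular or asymptotic net. A smooth surface of constant curvature, on the other hand, has an associated family however it is parametrized. We ask whether the same holds for edge-constraint nets, and how the known families can be recognized among all nets of constant curvature.

We answer both questions. Every nondegenerate edge-constraint net of constant Gau{\ss} curvature on a rectangle has a unique Sym deformation of the same curvature whose Lax matrices have the classical form along the two lattice lines through a given vertex. This deformation is independent of the vertex if and only if the net lies in the associated family of a circular net (Theorem \ref{thm:main}). That happens if and only if opposite edges have equal \emph{twist} (a discrete geodesic torsion) and the midpoints of the two diagonals of each quad are at the same height over its tangent plane (Theorem \ref{thm:converse}). The corresponding statements hold for cmc and minimal nets. The deformation is constructed for small values of the spectral parameter only, except for minimal nets, where it is global.

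The classification rests on one identity. Suppose opposite edges of a quad have equal twists $\tau_1,\tau_2$. Then the quad is compatible with Lax matrices of degree one for exactly one value of a real constant $\kappa$, and away from umbilics
\[
\frac1\K=-\kappa+\frac{(\tau_1-\tau_2)(\tau_1\rho_2-\tau_2\rho_1)}{k^2|\nu|^2}.
\]
Here $(\tau_i,\rho_i)$ are edge labels, $k>0$, and $\nu$ is twice the vector area of the Gau{\ss} map. This formula and its companion for the mean curvature give a common short proof of the constant curvature theorems of \cite{HSW} on regular quads. They also show that the labels determine the curvature in just three cases (Theorem \ref{thm:list}): the families of circular nets, K-nets, and nets of constant twist. To our knowledge the third class has not been observed before.

The paper is organized as follows. In Section \ref{sec:ec} we prove the curvature formula and describe the nets that have a Lax pair of degree one. Section \ref{sec:const} treats constant Gau{\ss} curvature, constant mean curvature, and minimal nets in turn. In Section \ref{sec:lax} we allow arbitrary dependence on the spectral parameter and show that degree one is forced as soon as two edges can be completed to a quad at three different angles.

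\section{Edge-constraint nets}\label{sec:ec}
\subsection{Setup}
All quad graphs are connected and simply connected. We write $(f,f_1,f_{12},f_2)$ for a quad, and use a prime for the value at the other end of an edge.

\begin{definition}[Edge-constraint net \cite{HSW}]
A pair $(f,n)$ of maps from the vertices of a quad graph to $\R^3$ and $\mathbb S^2$ is an \emph{edge-constraint net} if $\ip{f'-f}{n'+n}=0$ on every edge.
\end{definition}

We always assume $n'\ne-n$. Unless stated otherwise, edges of $f$ may vanish. On a quad we put
\begin{gather*}
u=n_1-n,\quad v=n_2-n,\quad u_2=n_{12}-n_2,\quad v_1=n_{12}-n_1,\\
d=n_{12}-n,\quad e=n_1-n_2,\quad \nu=d\times e,\quad m=n_{12}+n-n_1-n_2,\\
D=f_{12}-f,\quad M=f_{12}+f-f_1-f_2 .
\end{gather*}
The quad is \emph{regular} if $\nu\neq0$ and adjacent normals are distinct. A net is regular if all its quads are. The tangent plane of a regular quad is $\nu^\perp$, and the Gau{\ss} and mean curvatures of \cite{HSW} are given by
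\begin{equation}\label{eq:curv}
\frac1\K=\frac{\ip{D\times(f_1-f_2)}{\nu}}{|\nu|^2},\qquad
\frac\Hc\K=\frac{\ip{D\times e+d\times(f_1-f_2)}{\nu}}{2|\nu|^2}.
\end{equation}
We use the left sides as names for the right sides even if the first vanishes. For the offset net $(f+sn,n)$ the first quantity becomes $1/\K+2s\Hc/\K+s^2$.

We identify $\R^3$ with $\Im\Quat$ and set $\ip xy=\Re(x\bar y)$. For a complex number $z=\alpha+i\beta$ we write $z_n=\alpha+\beta n$. Two unit vectors $n,n'$ split $\Quat$ into the orthogonal planes
\[
\Quat_\pm(n,n')=\{x\in\Quat : n'x=\pm xn\},
\]
and we denote the components of $x$ by $x_\pm$. They satisfy $2x_+n=xn+n'x$. If $n'\neq n$, then $\Quat_-(n,n')$ consists of the quaternions $(n'-n)z_n=\bar z_{n'}(n'-n)$. Taking imaginary parts maps $\Quat_-(n,n')$ bijectively onto $(n+n')^\perp$. So the edge-constraint says that $f'-f=\Im E$ for a unique $E\in\Quat_-(n,n')$. Up to the sign of its real part, $E$ is the normal transport quaternion of \cite{HSW}.

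\begin{definition}[Twist and complex radius]
The \emph{twist} of an edge is $\tau=\Re E$. If $n'\ne n$, its \emph{complex radius} is the number $\zeta\in\C$ with $E=(n'-n)\zeta_n$. A quad is \emph{balanced} if opposite edges have equal twists, which we then call $\tau_1$ and $\tau_2$. A regular quad is \emph{level} if $\ip M\nu=0$.
\end{definition}

Reversing an edge replaces $E$ by $\bar E$ and preserves $\tau$ and $\zeta$. One has
\[
\tau=\tfrac12|n'-n|^2\Im\zeta,\qquad (f'-f)\times(n'-n)=\tau\,(n+n').
\]
Thus the twist vanishes exactly when the edges of $f$ and $n$ are parallel, as they are in a circular net. Passing to the offset $f+sn$ adds $s$ to $\zeta$ and preserves $\tau$.

\subsection{Curvatures from twists}
Fix a regular quad of the Gau{\ss} map and abbreviate $\Quat_\pm=\Quat_\pm(n,n_{12})$. Let $\phi,\psi,\phi_2,\psi_1$ be the quaternions $E$ on the edges corresponding to $u,v,u_2,v_1$, and let $\delta=\phi-\psi$. The products $P=v_1u$, $Q=u_2v$, $\psi_1\phi$, and $\phi_2\psi$ all lie in $\Quat_+$. We also need
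\begin{equation}\label{eq:Y}
Y:=P-Q=n_{12}e+en=2e_+n,\qquad \Im Y=\nu\neq0 .
\end{equation}

\begin{lemma}[Balanced quads]\label{lem:param}
Up to translation, the balanced quads with the given Gau{\ss} map correspond bijectively to the pairs $(t,w)\in\R\times\Quat_-$, by $\delta=te+w$ and
\begin{equation}\label{eq:param}
\begin{aligned}
\phi&=tu+e^{-1}u_2w, &\qquad \phi_2&=tu_2+wue^{-1},\\
\psi&=tv+e^{-1}v_1w, & \psi_1&=tv_1+wve^{-1}.
\end{aligned}
\end{equation}
There are $q_1,q_2\in\C$ such that both edges in direction $i$ have $\zeta=t+2q_i/|n'-n|^2$. In particular $\tau_i=\Im q_i$. With $k=|w|/|e|$ we have $2|q_1-q_2|=k|d||e|$.
\end{lemma}
\begin{proof}
On a balanced quad the real parts close up along with the imaginary parts, so $\delta=\phi_2-\psi_1$. The four relations $n'E=-En$ then give
\begin{align*}
\phi&=-e^{-1}(n_2\delta+\delta n), & \phi_2&=(n_{12}\delta+\delta n_1)e^{-1},\\
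\psi&=-e^{-1}(n_1\delta+\delta n), & \psi_1&=(n_{12}\delta+\delta n_2)e^{-1}.
\end{align*}
Conversely, for any $\delta\in\Quat$ these quaternions close up. They satisfy the four relations because $n_1e=-en_2$ and $n_2e=-en_1$. The same identities yield
\[
\Re(\psi_1-\psi)=\Re(\phi_2-\phi)=\Re\big(\delta(e^{-1}n_{12}+ne^{-1})\big)=-\ip\delta Y/|e|^2 .
\]
So the quad is balanced if and only if $\delta\perp Y$. By \eqref{eq:Y}, $Y^\perp=\R e\oplus\Quat_-$. Substituting $\delta=te+w$ gives \eqref{eq:param}.

Let $t=0$ and put $q=\frac12|n'-n|^2\zeta$ on each edge. Replacing $w$ by $wn=-n_{12}w$ multiplies all four $q$ by $i$. Both quads are balanced, so $\Im q$ and $\Im(iq)$ agree on opposite edges. Hence so does $q$. Finally, the component of $(n'-n)z_n$ in $\operatorname{span}\{1,n\}$ is $-\frac12|n'-n|^2nz_n$. Write $w=dz_n$ and compare this component in $w=\phi-\psi$. We obtain $|d|^2z=2(q_1-q_2)$, which gives the last claim.
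\end{proof}

We mark the terms of \eqref{eq:param} that contain $w$ with a superscript, as in $\phi=tu+\phi^w$. They form a Weierstrass quad for the complex cross-ratio system (see \cite{BS}; complex quadratic differentials are used in a similar way in \cite{Lam,HY}). The lemma says that every balanced quad is an offset of such a quad.

\begin{lemma}\label{lem:prod}
A regular balanced quad satisfies
\begin{equation}\label{eq:prod}
\psi_1\phi-\phi_2\psi=(t^2-k^2)Y,\qquad 4\Im(q_1\bar q_2)=-k^2\ip m\nu .
\end{equation}
\end{lemma}
\begin{proof}
Since $w\perp Q$ we have $w\bar Q=-Q\bar w$. Hence $\psi_1^w\phi^w=-w\bar Qw/|e|^2=k^2Q$, and likewise $\phi_2^w\psi^w=k^2P$. The coefficient of $t$ in $\psi_1\phi-\phi_2\psi$ is
\[
(v_1e^{-1}u_2-u_2e^{-1}v_1)w+w(ve^{-1}u-ue^{-1}v).
\]
It vanishes because $e=u-v=u_2-v_1$. The coefficient of $t^2$ is $Y$. This proves the first identity.

In terms of complex radii, $\psi_1^w\phi^w=4P(q_1\bar q_2)_n/|P|^2$. Therefore $4(q_1\bar q_2)_n=k^2\bar PQ$. By \eqref{eq:Y},
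\[
\ip{\bar PQ}{n}=\ip{Q}{Pn}=-\ip{Y}{Pn}=-2\ip eP=-2\ip{e}{v_1\times u}.
\]
The last expression is $-\ip m{d\times e}$, since $d=v_1+u$ and $m=v_1-u+e$.
\end{proof}

\begin{theorem}[Curvature formula]\label{thm:formula}
On a regular balanced quad let $\kappa=k^2-t^2$, and put $\rho=|E|^2+\kappa|n'-n|^2$ on each edge. Then opposite edges have equal values $\rho_1,\rho_2$, and
\begin{gather}
\Delta:=\tau_1\rho_2-\tau_2\rho_1=-k^2\ip M\nu,\label{eq:Delta}\\
\frac1\K=-\kappa-(\tau_1-\tau_2)\frac{\ip M\nu}{|\nu|^2},\qquad
\frac\Hc\K=t-(\tau_1-\tau_2)\frac{\ip m\nu}{2|\nu|^2}.\label{eq:formula}
\end{gather}
In particular, $1/\K=-\kappa$ if and only if $(\tau_1-\tau_2)\Delta=0$.
\end{theorem}
\begin{proof}
We have $\phi_2=\phi+M$ and $\psi_1=\psi+M$. Thus $\psi_1\phi-\phi_2\psi=\psi\phi-\phi\psi+M\delta$, whose imaginary part is $D\times(f_1-f_2)+(\tau_1-\tau_2)M$. By Lemma \ref{lem:prod} this equals $-\kappa\nu$, which gives the formula for $1/\K$. The offset $f+sn$ replaces $t$ by $t+s$ and $M$ by $M+sm$. The terms linear in $s$ give $\Hc/\K$.

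Since $|\phi^w|=k|u_2|$ and $\ip u{\phi^w}=2\Re q_1$, and similarly on the other edges,
\begin{equation}\label{eq:rho}
\begin{aligned}
\rho_1&=k^2(|u|^2+|u_2|^2)+4t\Re q_1,\\
\rho_2&=k^2(|v|^2+|v_1|^2)+4t\Re q_2
\end{aligned}
\end{equation}
on both edges of the respective direction. Write $M=tm+M^w$, where
\[
M^w=\psi_1^w-\phi^w+w=\phi_2^w-\psi^w-w .
\]
From $\phi^w=\bar z_{n_1}u$ with $z=2q_1/|u|^2$, and $\ip{n_1}{v_1}=-\frac12|v_1|^2$, we get $\ip{\phi^w}P=|u|^2\ip{\bar z_{n_1}}{v_1}=\tau_1|v_1|^2$. In the same way
\[
\ip{\psi_1^w}P=\tau_2|u|^2,\qquad \ip{\psi^w}Q=\tau_2|u_2|^2,\qquad \ip{\phi_2^w}Q=\tau_1|v|^2 .
\]
As $M^w$ is imaginary and $w\perp P,Q$, it follows that
\[
\ip{M^w}\nu=\ip{M^w}{P-Q}=\tau_2(|u|^2+|u_2|^2)-\tau_1(|v|^2+|v_1|^2).
\]
So \eqref{eq:rho} gives $\Delta=-k^2\ip{M^w}\nu+4t\Im(q_1\bar q_2)$, and \eqref{eq:Delta} follows from Lemma \ref{lem:prod}. The last statement is now clear if $k\ne0$. If $k=0$, both twists vanish.
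\end{proof}

\subsection{Lax nets}
Let $T(\theta)$ be unit quaternions on the oriented edges of an edge-constraint net, smooth in a spectral parameter $\theta$. Assume that reversing an edge inverts $T$, that the product around each quad is $1$, and that $T(0)=1$ and $2\dot T(0)=f'-f$. We call $T$ a \emph{Sym deformation}. Choose a frame $\Psi$ of unit quaternions with $\Psi'=T\Psi$ and $\Psi(0)=1$. The Sym formula \cite{Sym}
\begin{equation}\label{eq:sym}
f^\theta=2\Psi^{-1}\dot\Psi,\qquad n^\theta=\Psi^{-1}n\Psi
\end{equation}
defines the \emph{members} of the deformation, each up to a rigid motion. Along an edge, the difference of $f^\theta$ is $2\Psi'^{-1}\dot T\Psi$ and the sum of $n^\theta$ is $2\Psi'^{-1}T_+n\Psi$. So, as long as $T_+\neq0$, the members are edge-constraint nets if and only if $\dot T_+\parallel T_+$.

In frames that send each normal to $\qk$, the components $T_+$ and $T_-$ become the diagonal and off-diagonal parts of a $2\times2$ matrix. We have thus recovered the criterion of \cite{HSW} that the diagonal be constant, here up to a real factor.

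Fix $\kappa\in\R$. Let $C,S$ solve $\ddot y=\kappa y$ with $C(0)=\dot S(0)=1$ and $\dot C(0)=S(0)=0$, so that $C^2-\kappa S^2=1$.

\begin{definition}[Lax net]\label{def:lax}
The \emph{label} of an edge is $(\tau,\rho)$, where $\rho=|E|^2+\kappa|n'-n|^2$. Its \emph{Lax matrix} is
\begin{equation}\label{eq:L}
L(\theta)=\tfrac12(1-n'n)+\tfrac12C(\theta)(1+n'n)+\tfrac12S(\theta)E .
\end{equation}
A quad is a \emph{Lax quad} if $L_{\psi_1}L_\phi=L_{\phi_2}L_\psi$ and the determinant $x=|L|^2$ agrees on opposite edges. A \emph{Lax net} is a net of Lax quads. Its \emph{associated family} is the Sym deformation $T=L/|L|$.
\end{definition}

The matrix $L$ is characterized by three properties: $L_+$ is constant, $\ddot L_-=\kappa L_-$, and $L(0)=1$ with $2\dot L(0)=E$. It follows that the cmc Lax pair of \cite{BPcmc} is gauge equivalent to \eqref{eq:L} with $\kappa=-1$ and $\lambda=e^{i\theta}$; the cmc net itself is a scaled offset of $f$. Likewise, the Lax pairs of K-nets and circular K-nets \cite{BPK,HS} are gauge equivalent to \eqref{eq:L} with $\kappa=1$ and $\lambda=e^\theta$. So our associated family is the usual one in these cases. In general $L$ has degree one in $\lambda^{\pm1}$, and such polynomial Lax pairs belong to the framework of \cite{HSS}. Reversing an edge conjugates $L$, and
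\begin{equation}\label{eq:x}
x=1+\tau SC+\tfrac14\rho S^2>0,\qquad \dddot x=4\kappa\dot x .
\end{equation}

We call the diagonals of a quad \emph{nonasymptotic} if $\ip Dd\neq0$ and $\ip{f_1-f_2}e\ne0$.

\begin{lemma}[Compatibility]\label{lem:flat}
A regular quad is a Lax quad if and only if it is balanced and $k^2-t^2=\kappa$. If its diagonals are nonasymptotic, it suffices that $L_{\psi_1}L_\phi$ be a real multiple of $L_{\phi_2}L_\psi$ for all small $\theta$.
\end{lemma}
\begin{proof}
With $s=S/(1+C)$ we have $(1-\kappa s^2)L=\Gamma:=1+sE+\kappa s^2n'n$. Let $\omega=\phi+\psi_1-\psi-\phi_2\in\R$ and $Z=\psi_1\phi-\phi_2\psi+\kappa Y\in\Quat_+$. Expanding gives
\[
\Gamma_{\psi_1}\Gamma_\phi-\Gamma_{\phi_2}\Gamma_\psi=\omega s+Zs^2-\kappa\omega s^3n_{12}n .
\]
By \eqref{eq:x}, Lax quads are balanced. On a balanced quad $\omega=0$ and $Z=(t^2-k^2+\kappa)Y$ by Lemma \ref{lem:prod}. If $Z=0$, the determinants agree on opposite edges by Theorem \ref{thm:formula} and \eqref{eq:x}. This proves the first claim.

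Now suppose the two products differ by a real factor, which must be $1+\omega s+O(s^2)$. The coefficient of $s^2$ gives $\Im Z=\omega D$. Since $Z\in\Quat_+$ and $d\in\Quat_-$, we get $\omega\ip Dd=0$, so $\omega=0$. The same argument at the corner $f_1$ shows that $\Re(\phi+\psi-\phi_2-\psi_1)=0$. Hence the quad is balanced. Then $\Im Z=0$ gives $k^2-t^2=\kappa$.
\end{proof}

\begin{lemma}[Cauchy problem]\label{lem:cauchy}
Let two edges $\phi,\psi$ at a vertex be given, with $\ip\delta e\neq0$. Put
\[
t=\frac{|\delta|^2-\kappa|e|^2}{2\ip\delta e},\qquad w=\delta-te,\qquad n_{12}=-wnw^{-1}.
\]
If $w\ne0$, then the two edges extend to a regular Lax quad if and only if $(n,n_1,n_{12},n_2)$ is regular. The extension is unique and is given by \eqref{eq:param}.
\end{lemma}
\begin{proof}
The first equation says $|\delta-te|^2=(t^2+\kappa)|e|^2$, and the last says $w\in\Quat_-$. Apply Lemmas \ref{lem:param} and \ref{lem:flat}.
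\end{proof}

\begin{lemma}[Labels in the family]\label{lem:family}
Every member of the associated family of a Lax net is a Lax net with the same family. Its labels are $\tau^\theta=\dot x/x$ and $\rho^\theta=2\ddot x/x$, and on each quad $\Delta^\theta=\Delta/(x_1x_2)$.
\end{lemma}
\begin{proof}
The function $\sigma\mapsto\Psi'(\theta)^{-1}L(\theta+\sigma)\Psi(\theta)/|L(\theta)|$ has the three characteristic properties for the edge of $(f^\theta,n^\theta)$, so it is the Lax matrix of that edge. Compatibility is inherited, and the new determinant is $x(\theta+\sigma)/x(\theta)$. By \eqref{eq:x} this gives the labels, and the Wronskian $\dot x_1\ddot x_2-\dot x_2\ddot x_1$ is constant.
\end{proof}

\section{Constant curvature nets}\label{sec:const}
\subsection{Nets of constant Gau{\ss} curvature}
Let $\kappa\ne0$. By Theorem \ref{thm:formula} and Lemma \ref{lem:flat}, a Lax net need not have constant curvature. We first determine the labels that guarantee it. Note that for $\kappa>0$ and $n'\ne n$,
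\begin{equation}\label{eq:ineq}
\rho=(|\zeta|^2+\kappa)|n'-n|^2\ \ge\ 4\sqrt\kappa\,|\tau|,
\end{equation}
with equality exactly when $\zeta=\pm i\sqrt\kappa$, that is, when $f'-f=\pm\sqrt\kappa\,n'\times n$.

\begin{theorem}[Labels that force constant curvature]\label{thm:list}
Consider a regular Lax quad with $\ip{f_1-f_2}e\neq0$. All nearby Lax quads with the same labels have the same Gau{\ss} curvature if and only if one of the following holds:
\begin{enumerate}
\item the two labels are linearly dependent, i.e., $\Delta=0$;
\item the two twists are equal;
\item the quad is a K-net quad, i.e., $\kappa>0$ and $\zeta=\pm i\sqrt\kappa$, with opposite signs in the two directions.
\end{enumerate}
In the first two cases $1/\K=-\kappa$. In the third, $1/\K=-\kappa\big(1-\frac14(|u|^2+|v|^2)\big)$.
\end{theorem}
\begin{proof}
The first two cases are settled by Theorem \ref{thm:formula}. So assume $(\tau_1-\tau_2)\Delta\ne0$. Then $k\neq0$ and
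\[
1/\K=-\kappa+(\tau_1-\tau_2)\Delta/G,\qquad G:=k^2|\nu|^2 .
\]
Put $p_1=\ip\phi u$, $p_2=\ip\psi v$, $p=p_1-p_2$, $\ell=|u|^2-|v|^2$, and $\Lambda=\rho_1-\rho_2$. Then $2\Re(q_1-q_2)=p-t\ell$. From $2\ip de=|u|^2+|u_2|^2-|v|^2-|v_1|^2$ and \eqref{eq:rho} we get $2k^2\ip de=\Lambda-2t(p-t\ell)$. By Lemma \ref{lem:param}, $G=4|q_1-q_2|^2-k^2\ip de^2$. With $k^2=t^2+\kappa$ and $\Omega=\Lambda-2\kappa\ell$ this becomes
\begin{equation}\label{eq:G}
G=4(\tau_1-\tau_2)^2+\ell(\kappa\ell-\Lambda)+\frac{4p\Omega t+4\kappa p^2-\Omega^2}{4(t^2+\kappa)} .
\end{equation}
In the third case $p=\Omega=0$ and $G=4\kappa|u|^2|v|^2$, which gives the stated curvature. By \eqref{eq:ineq}, all quads with the same labels have the same $\zeta$, $|u|$, and $|v|$, and so the same curvature.

Conversely, suppose that $G$ is constant on nearby Lax quads with the same labels. Rotate the second edge slightly about $n$ and complete the quad by Lemma \ref{lem:cauchy}. The rotation preserves everything on the right of \eqref{eq:G} except $t$.

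We claim that $t$ does change. Otherwise $k$, $z=\zeta_\phi-t$, and $y=\zeta_\psi-t$ are constant during the rotation. The equation $|uz_n-vy_n|^2=k^2|u-v|^2$ reads
\[
2\ip{u\,(z\bar y-k^2)_n}{v}=(|z|^2-k^2)|u|^2+(|y|^2-k^2)|v|^2 .
\]
The components of $u$ and $v$ perpendicular to $n$ are nonzero, so the left side can be constant only if $z\bar y=k^2$. Then $z=ry$ with $r>0$, and the equation becomes $(r-1)(r|u|^2-|v|^2)=0$. If $r=1$, the two edges have the same complex radius, so $\Delta=0$. If $r|u|^2=|v|^2$, then $q_1=q_2$, so $\tau_1=\tau_2$. Both were excluded, which proves the claim.

The fraction in \eqref{eq:G} is therefore constant on an interval of $t$. So its numerator vanishes identically, which forces $p=0$. This applies to all nearby quads with the same labels. Now keep the second edge fixed and vary the first. With $h=|u|^2$, the edges with label $(\tau_1,\rho_1)$ correspond to the points with $0<h<4$ on the conic
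\[
p_1^2+\kappa h^2-\rho_1h+4\tau_1^2=0 .
\]
Since $p_1=p_2$ is locally constant on this conic, our point is isolated. This happens only if $\kappa>0$, $p_1=0$, and $4\tau_1^2=\kappa h^2$. Hence $\zeta_\phi=\pm i\sqrt\kappa$. The same holds for $\psi$, and for the opposite edges by \eqref{eq:ineq}. The signs in the two directions differ because $\Delta\ne0$.
\end{proof}

We now identify the nets of the first case. Call an edge \emph{umbilic} if its label is $(0,0)$. On a regular net this means $\zeta=\pm\sqrt{-\kappa}$, so it can only occur for $\kappa<0$. A regular Lax quad without umbilic edges has $k\neq0$.

\begin{definition}[Classical net]
A Lax net is \emph{classical} if its associated family contains a member whose twists all vanish.
\end{definition}

Suppose there are no umbilic edges. Then the regular quads of that member are circular. Indeed, $q_1$ and $q_2$ are real there, so the Gau{\ss} quad is planar by Lemma \ref{lem:prod}, and the quad of $f$ has edges parallel to it. Conversely, a regular circular net with $\K=-1/\kappa$ is a Lax net by \eqref{eq:formula} and Lemma \ref{lem:flat}. This is the regular case of the converse theorems in \cite{HS,BR} for $\R^3$. The classical nets are thus the members of the associated families of circular nets of constant curvature.

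\begin{theorem}[Characterization of classical nets]\label{thm:converse}
For a regular edge-constraint net without umbilic edges the following are equivalent:
\begin{enumerate}
\item[(a)] the net is classical;
\item[(b)] every quad is balanced and level and has $\K=-1/\kappa$;
\item[(c)] the net is a Lax net, and each quad is regular with $\K=-1/\kappa$ for at least three values of $\theta$ (distinct modulo $\pi/\sqrt{-\kappa}$ if $\kappa<0$).
\end{enumerate}
In this case every regular quad of every member has $\K=-1/\kappa$.
\end{theorem}
\begin{proof}
We show that each condition is equivalent to

\smallskip
(d) the net is a Lax net with $\Delta=0$ on every quad.
\smallskip

\noindent Assume (d). By Lemma \ref{lem:family} and Theorem \ref{thm:formula}, all regular quads of all members have $\K=-1/\kappa$. This gives (c), since regularity is an open condition. It also gives (b), by \eqref{eq:Delta} and $k\ne0$. Conversely, (b) implies $k^2-t^2=\kappa$ by \eqref{eq:formula} and $\Delta=0$ by \eqref{eq:Delta}, and hence (d).

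Assume (c), and suppose $\Delta\ne0$ on some quad. Then $\tau_1^\theta=\tau_2^\theta$ at the three values of $\theta$, so $W=\dot x_1x_2-\dot x_2x_1$ vanishes there. By \eqref{eq:x}, $W$ is an affine function of the point $(C(2\theta),S(2\theta))$ on the conic $C^2-\kappa S^2=1$. Three distinct points of this conic are not collinear, so $W\equiv0$. Then $x_1\equiv x_2$ and $\Delta=0$, a contradiction.

Lemma \ref{lem:family} shows that (a) implies (d). Finally assume (d). The labels are nonzero, so by connectedness they all lie on one line through the origin. Therefore all the functions $\dot x=\tau C(2\theta)+\frac14\rho S(2\theta)$ have the same zeros, and it remains to find one. For $\kappa<0$ a zero always exists. For $\kappa>0$ one exists unless equality holds in \eqref{eq:ineq}. In that case all edges have the same complex radius $\pm i\sqrt\kappa$. Summing $f'-f$ around a quad then gives $\nu=0$, contrary to regularity.
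\end{proof}

The second case of Theorem \ref{thm:list} is of a different nature.

\begin{corollary}[Nets of constant twist]
A regular edge-constraint net with the same twist $\tau$ on all edges has $\K=-1/\kappa$ if and only if it is a Lax net. If $\tau\ne0$ and $\rho_1\ne\rho_2$ on some quad, then it is not classical.
\end{corollary}
\begin{proof}
Formula \eqref{eq:formula} reduces to $1/\K=t^2-k^2$, and $\Delta=\tau(\rho_2-\rho_1)$.
\end{proof}

\begin{example}
Take a regular circular net with $\K=-1/\kappa$ on a finite rectangle, with nonasymptotic diagonals and no umbilic edges. Perturb its edges on the two coordinate axes so that all have the same small twist $\tau\neq0$, and so that $\rho_1\ne\rho_2$ at the origin. By continuity, Lemma \ref{lem:cauchy} extends these data to a regular Lax net. Labels are carried across quads, so this net has constant twist. It therefore has $\K=-1/\kappa$, but it is not classical.
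\end{example}

We now drop all assumptions on the twists. Call a regular net \emph{noncharacteristic} if every quad has nonasymptotic diagonals and satisfies
\begin{equation}\label{eq:nonchar}
\ip{n+n_1+n_{12}+n_2}{\nu}\neq0 .
\end{equation}
For $\K>0$ the condition on the diagonals is automatic. Indeed, the four edge-constraints give $\ip De=\ip{f_1-f_2}d$, so $|\nu|^2/\K=\ip Dd\ip{f_1-f_2}e-\ip De^2$.

\begin{theorem}[Associated families in arbitrary parametrizations]\label{thm:main}
Let $(f,n)$ be a noncharacteristic edge-constraint net with $\K=-1/\kappa$ on a finite rectangle in $\Z^2$.
\begin{enumerate}
\item For every vertex $o$ there is a unique germ at $\theta=0$ of a Sym deformation $T^o$ such that all members are edge-constraint nets with $\K=-1/\kappa$, and $T^o=L/|L|$ on the two lattice lines through $o$.
\item Suppose there are no umbilic edges. Then $T^o$ is independent of $o$ if and only if the net is classical. In that case $T^o$ is its associated family.
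\end{enumerate}
\end{theorem}
\begin{proof}
Consider a quad whose normals and whose points $f,f_1,f_2$ are known. The two remaining edge-constraints and the equation $1/\K=-\kappa$ form a linear system for $f_{12}$, with coefficient vectors
\[
n_1+n_{12},\qquad n_2+n_{12},\qquad (f_1-f_2)\times\nu .
\]
Since $\ip{n_1}\nu=\ip{n_2}\nu$ and $\ip n\nu=\ip{n_{12}}\nu$, its determinant is
\begin{equation}\label{eq:det}
\tfrac12\ip{n+n_1+n_{12}+n_2}\nu\,\ip{f_1-f_2}e\neq0 .
\end{equation}
The same holds at the other three corners. Call the two lattice lines through $o$ the axes. Working outward from them quad by quad, we obtain the following. Let $\tilde n$ be any Gau{\ss} map near $n$, and let values $\tilde f_0$ near $f$ be given on the axes. Then there is a unique extension $\tilde f=F(\tilde n,\tilde f_0)$ near $f$ that satisfies the edge-constraints off the axes and has $1/\K=-\kappa$. The map $F$ is real analytic.

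Translate so that $f(o)=0$, and normalize $\Psi=1$ at $o$. The condition $T^o=L/|L|$ determines $\Psi$ on the axes. By \eqref{eq:sym} it determines there $n^\theta$ and the values $f_0^\theta$ of $f^\theta$, and these satisfy the edge-constraint because $L_+$ is constant. The remaining requirements are equivalent to the system of ordinary differential equations
\[
\dot\Psi=\tfrac12\Psi\,F(\Psi^{-1}n\Psi,f_0^\theta),\qquad\Psi(0)=1,
\]
for the values of $\Psi$ off the axes. It has a unique local solution. This solution consists of unit quaternions because $F$ is imaginary, and $f^0=F(n,f_0^0)=f$. This proves the first part.

If the net is classical, its associated family has the required properties for every $o$ by Theorem \ref{thm:converse}. So it equals $T^o$. Conversely, suppose $T^o$ is independent of $o$. Every edge lies on an axis for some $o$, so $T^o=L/|L|$ on all edges. By the second part of Lemma \ref{lem:flat}, the net is a Lax net. Its members have $\K=-1/\kappa$ for all small $\theta$, so it is classical by Theorem \ref{thm:converse}.
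\end{proof}

\begin{remark}
The map $F$ lets us perturb the normals off the axes freely while keeping the curvature constant. By Lemma \ref{lem:cauchy}, a noncharacteristic Lax net without umbilic edges is determined by its data on the axes. So most nets in Theorem \ref{thm:main} are not Lax nets, and the dependence on $o$ really occurs.
\end{remark}

\subsection{Nets of constant mean curvature}
By \eqref{eq:curv}, a regular net $(f,n)$ has constant mean curvature $\Hc\ne0$ if and only if its offset $g=f-n/(2\Hc)$ has constant Gau{\ss} curvature $4\Hc^2$. The nets $f$ and $g$ have the same twists. The umbilic edges of $g$ are those on which $f$ or its dual $f-n/\Hc$ has a vanishing edge. Apply Theorems \ref{thm:converse} and \ref{thm:main} to $g$ with $\kappa=-1/(4\Hc^2)$, and offset the members back. This gives the following.

\begin{corollary}
Let $(f,n)$ be a regular edge-constraint net of constant mean curvature $\Hc\neq0$ on a finite rectangle, satisfying \eqref{eq:nonchar}. For every base vertex it has a local associated family of edge-constraint nets of mean curvature $\Hc$. If neither $f$ nor its dual has a vanishing edge, the following are equivalent:
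\begin{enumerate}
\item[(a)] the family is independent of the base vertex;
\item[(b)] every quad is balanced and satisfies $\ip{2\Hc M-m}\nu=0$;
\item[(c)] $(f,n)$ lies in the associated family of a circular cmc net.
\end{enumerate}
\end{corollary}

\subsection{Minimal nets}
A regular net is \emph{minimal} if $\Hc/\K=0$, which is a linear condition on $f$. An isothermic minimal net is a Christoffel dual of its circular Gau{\ss} map. Its edges are $2q(n'-n)/|n'-n|^2$, with real $q$ that agree on opposite edges. Its associated family is obtained by multiplying all complex radii by $e^{i\theta}$ \cite{HSW}.

\begin{theorem}[Associated families of minimal nets]
Let $(f,n)$ be a regular minimal edge-constraint net on a rectangle, satisfying \eqref{eq:nonchar} and without vanishing edges. For every vertex $o$ there is a minimal edge-constraint net $(f^*,n)$, unique up to translation, with complex radii $i\zeta$ on the two lattice lines through $o$. All the nets $(\cos\theta\,f+\sin\theta\,f^*,n)$ are minimal. The following are equivalent:
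\begin{enumerate}
\item[(a)] up to translation, $f^*$ is independent of $o$;
\item[(b)] every quad is balanced and has a circular Gau{\ss} map;
\item[(c)] $(f,n)$ lies in the associated family of an isothermic minimal net.
\end{enumerate}
\end{theorem}
\begin{proof}
We solve for $f^*$ quad by quad as in Theorem \ref{thm:main}. The third coefficient vector is now $e\times\nu$, so the factor $\ip{f_1-f_2}e$ in \eqref{eq:det} is replaced by $|e|^2$. This gives existence and uniqueness, and the minimality of the family follows from linearity.

Assume (a). Then $f^*$ has complex radii $i\zeta$ on all edges. So both
\[
\omega=\phi+\psi_1-\psi-\phi_2\quad\text{and}\quad\omega^*=\phi n+\psi_1n_1-\psi n-\phi_2n_2
\]
are real. Since $\psi_1n_1=-n_{12}\psi_1$ and $\phi_2n_2=-n_{12}\phi_2$, we find $\delta n+n_{12}\delta=\omega^*+\omega n_{12}$. The left side lies in $\Quat_+$ and the right side commutes with $n_{12}$. Hence $(\omega^*+\omega n_{12})d=0$, so $\omega=\omega^*=0$ and $\delta\in\Quat_-$. By the proof of Lemma \ref{lem:param}, the quad is balanced with $t=0$. Here $w\ne0$, so $q_1\ne q_2$. Applying \eqref{eq:formula} to $f$ and $f^*$ gives $(q_1-q_2)\ip m\nu=0$. So the Gau{\ss} quad is planar, and hence circular. This is (b).

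Assume (b). Then $t=0$ by \eqref{eq:formula}, and $q_1\bar q_2$ is real by \eqref{eq:prod}. The numbers $q=\frac12|n'-n|^2\zeta$ are nonzero, so they all lie on one line $e^{i\theta}\R$. By Lemma \ref{lem:param} and \eqref{eq:formula}, the real numbers $e^{-i\theta}q$ define an isothermic minimal net. This is (c).

Assume (c). The radii $i\zeta$ then define another member of the same family, which is minimal by \eqref{eq:formula}. By uniqueness it is $f^*$ for every $o$.
\end{proof}

\section{Lax pairs of arbitrary form}\label{sec:lax}
The last theorem of \cite{HSW} admits all Lax matrices with constant diagonal, whatever the dependence of the off-diagonal entries on the spectral parameter. If the determinants agree on opposite edges, then so do the twists $\dot x/x$. Theorem \ref{thm:formula} therefore gives the curvatures of all regular quads obtained in this way. We close by showing that the special form \eqref{eq:L} is forced by the solvability of the Cauchy problem.

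Identify $\C$ with $\operatorname{span}\{1,\qk\}$, so that $\qj z=\bar z\qj$. After a constant gauge, two such matrices at a vertex take the form $U=1+b(\theta)\qj$ and $V=1+c(\theta)\qj$. Rotating the second edge about the common normal replaces $V$ by $V^\sigma=1+e^{i\sigma}c(\theta)\qj$. The two edges have different complex radii exactly when the derivative of $b/c$ is nonzero.

\begin{theorem}[Degree one is forced]
Let $b,c$ be smooth and nonzero near $\theta=0$, and let $b/c$ have nonzero derivative there. Suppose that for three angles $\sigma$, distinct modulo $2\pi$, there are matrices $U_2,V_1$ with constant diagonal such that
\[
V_1U=U_2V^\sigma,\qquad |U_2|=|U|,\qquad|V_1|=|V|,
\]
and such that the resulting quad is regular at $\theta=0$. Then, after a change of the parameter near $0$, there are a real function $\chi$ and a constant $\kappa\in\R$ such that both $e^{-i\chi}b$ and $e^{-i\chi}c$ solve $\ddot y=\kappa y$.
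\end{theorem}
\begin{proof}
Fix one of the angles and write $U_2=r+\tilde b\qj$ and $V_1=s+\tilde c\qj$, with constants $r,s\in\C$. The hypotheses give $U\overline{V^\sigma}=\overline{V_1}U_2$, that is,
\[
\bar sr+\tilde c\,\bar{\tilde b}=1+e^{-i\sigma}b\bar c,\qquad \bar s\tilde b-\bar r\tilde c=b-e^{i\sigma}c .
\]
Take the squared modulus of the second equation. Eliminate $\tilde b$ and $\tilde c$ by means of the first equation and the determinant conditions. The result is
\begin{equation}\label{eq:herm}
(|s|^2-1)(1+|b|^2)+(|r|^2-1)(1+|c|^2)=2\Re\big((s\bar r-1)(1+e^{-i\sigma}b\bar c)\big).
\end{equation}
Here $s\bar r\ne1$. Indeed, $\bar sr-1$ is the difference of the products of the diagonal parts in $\overline{V_1}U_2$ and in $U\overline{V^\sigma}$. After multiplication by the frames at $\theta=0$ it becomes a positive multiple of
\[
(1-n_1n_{12})(1-n_{12}n_2)-(1-n_1n)(1-nn_2)=-(n_1d+dn_2),
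\]
whose imaginary part is $\nu\neq0$.

Equation \eqref{eq:herm} has the form $h(b,c)=\gamma$, where
\[
h=a_1|b|^2+a_2|c|^2-2\Re(zb\bar c),\qquad \gamma=2\Re(ze^{i\sigma})-a_1-a_2,\qquad z\neq0 .
\]
If the three pairs $(h,\gamma)$ were proportional, we could rescale them to be equal. Then $\Re(ze^{i\sigma})$ would take one value at three angles, which is impossible. So the curve $(b,c)$ satisfies two linearly independent relations $h_0=0$ and $h_1=\gamma_1$, with Hermitian forms $h_0,h_1$.

The curve does not stay in a complex line, so $h_0$ is indefinite. In suitable complex linear coordinates $(z_1,z_2)$ it equals $\Im(z_1\bar z_2)$. In these coordinates the curve is $e^{i\chi}y$, with $y(\theta)\in\R^2$ and $\det(y,\dot y)\ne0$. The restriction of $h_1$ to $\R^2$ is a real quadratic form $g$ with $g(y)=\gamma_1$. If $\gamma_1=0$, then $g=0$ and $h_1$ is a multiple of $h_0$, contrary to independence. So we may assume $g(y)=1$.

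Change the parameter so that $\det(y,\dot y)=1$. Then $\ddot y=\kappa y$ for some function $\kappa$. Differentiating $g(y)=1$ twice gives $g(y,\dot y)=0$ and $g(\dot y)=-\kappa$. Hence $\kappa=-\det g$ is constant.
\end{proof}

In the Sym formula, a change of parameter rescales the net and the phase $\chi$ moves it to an offset. Up to these two operations, the matrices $U$ and $V$ are therefore of the form \eqref{eq:L}. This is a statement about one pair of edges; we do not claim that the same normalization serves all quads of a net.

\end{document}
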